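\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rel}{\mathrm{rel}}
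\newcommand{\Tay}{\mathrm{Tay}}
\newcommand{\Tred}{\mathrm{T}_{\red}}
\newcommand{\Dred}{\mathrm{D}_{\red}}
\newcommand{\sW}{\star_{\mathrm{W}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\cotr}{\mathrm{cotr}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Conv}{Conv}

\title{The Formality Morphism Commutes with BRST Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esposito, Kraft and Schnitzer described the reduction of Poisson structures and of star products by two $L_\infty$-morphisms, and asked whether formality intertwines them up to homotopy. We prove that it does, for the equivariant formality obtained by globalizing Kontsevich's morphism in the Cartan model. No flatness, compactness or unimodularity is needed, and the reduced space may be an orbifold. As a consequence, the Kontsevich class of a BRST reduced star product is the Marsden--Weinstein reduction of the equivariant Kontsevich class.
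\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to show that deformation quantization commutes with phase space reduction for Poisson manifolds. Deformation quantization \cite{BFFLS} replaces the pointwise product of functions on a Poisson manifold $M$ by an associative star product. Kontsevich's formality morphism \cite{Kon}, an $L_\infty$-quasi-isomorphism from the polyvector fields $\Tp(M)$ to the polydifferential operators $\Dp(M)$, attaches to every star product a class of formal Poisson structures, its \emph{Kontsevich class}. Dolgushev's globalization \cite{Dol} does the same in the presence of a group action.

Let a Lie group $G$ act on $M$, let $J\colon M\to\g^*$ be equivariant, and put $C=J^{-1}(0)$ and $M_\red=C/G$. Under the usual regularity conditions, a Poisson structure with momentum map $J$ descends to $M_\red$ by Marsden--Weinstein reduction \cite{MW}. A star product with a quantum momentum map deforming $J$ descends by BRST reduction \cite{BHW,GW}. For symplectic manifolds the two procedures are compatible with quantization, by work of Fedosov \cite{Fed} and, in terms of characteristic classes, of Reichert \cite{Rei}. The corresponding problem for Poisson manifolds goes back to unpublished work of Tsygan and of Nest, see the references in \cite{EdKS}.

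Esposito, Kraft and Schnitzer gave the problem a precise form. The two kinds of Hamiltonian data are the Maurer--Cartan elements of curved differential graded Lie algebras (DGLAs) $T_\g(M)[[\hbar]]$ and $D_\g(M)[[\hbar]]$. In \cite{EKS1} and \cite{EKS2} they constructed the vertical $L_\infty$-morphisms of the diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
T_\g(M)[[\hbar]] \arrow[r,"F^\g"] \arrow[d,"\Tred"'] & D_\g(M)[[\hbar]] \arrow[d,"\Dred"]\\
\Tp(M_\red)[[\hbar]] \arrow[r,"F_\red"] & \Dp(M_\red)[[\hbar]],
\end{tikzcd}
\end{equation}
where $F_\red$ is Dolgushev's formality. They had the upper arrow only under flatness assumptions, and they left open whether the diagram commutes up to homotopy. Esposito, Nest, Schnitzer and Tsygan \cite{ENST} have since proved the existence of an equivariant formality without flatness, and with it the classification of star products with quantum momentum maps. They again name the compatibility with reduction as an open question.

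We construct the upper arrow from Kontsevich's local formula and prove that the diagram commutes. The argument has four steps.
\begin{itemize}
\item We run Dolgushev's globalization with the Cartan differential in place of the de Rham differential. This gives a morphism $F^\g$ whose homotopy class is independent of all choices.
\item We characterize $\Tred$ and $\Dred$ by their restrictions to subalgebras on which they are strict. On the quantum side these are the Hochschild cochains relative to the enveloping algebra of $\g$.
\item We choose formal charts along $C$ that identify $M$ with a product of $M_\red$ and $T^*G$. The flat connection of the jet bundle couples the two factors. After setting $\hbar=1$, which a weight grading permits, an explicit gauge transformation removes the coupling. It is a formal analogue of Sternberg's minimal coupling \cite{Ste}.
\item In the decoupled gauge Kontsevich's integrals factorize, and the morphism for $M$ becomes the morphism for $M_\red$ tensored with the Moyal product. The weight grading then restores $\hbar$.
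\end{itemize}
The result is the following (Theorem~\ref{thm:main}).

\begin{nntheorem}
Let a connected Lie group $G$ act on $M$ preserving a connection, and let $0$ be a value and a regular value of the equivariant map $J$. Assume that the action is proper around $C$ and locally free on $C$. Then
\[
\Dred\circ F^\g\simeq F_\red\circ\Tred
\]
as $L_\infty$-morphisms of curved DGLAs over $\K[[\hbar]]$.
\end{nntheorem}

An invariant connection always exists near $C$. The theorem holds for Kontsevich's local morphism and for all its twists by graph cocycles, hence for a representative of every homotopy class of stable formality morphisms. On Maurer--Cartan elements it gives the Poisson counterpart of Reichert's theorem (Corollary~\ref{cor:classes}).

\begin{nntheorem}
Let the action on $C$ be free. The Kontsevich class of the BRST reduction of an equivariant star product is the Marsden--Weinstein reduction of its equivariant Kontsevich class.
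\end{nntheorem}

We also prove that the homotopy classes of $\Tred$ and $\Dred$ do not depend on the tubular neighbourhood of $C$, as expected in \cite{EKS2}. The upper arrow in \eqref{eq:square} cannot be an arbitrary equivariant formality, see Remark~\ref{rem:sharp}. The one in \cite{ENST} is built from homotopy Gerstenhaber algebras, and we do not compare it with ours.

Section~\ref{sec:prelim} fixes notation and lists the properties of the local formality that we use. Section~\ref{sec:arrows} constructs the four arrows of \eqref{eq:square}, and Section~\ref{sec:comparison} compares the two compositions. Appendix~\ref{app:homotopy} contains three lemmas on homotopies, and Appendix~\ref{app:graphs} contains the arguments on graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curved DGLAs, Homotopies and Weights}

Let $\K$ be $\mathbb R$ or $\mathbb C$. For background on this subsection see \cite{KS2}. A \emph{formal curved DGLA} is a graded module $L=E[[\hbar]]$ with a $\K[[\hbar]]$-bilinear Lie bracket, a derivation $\delta$ of degree one, and a curvature $R\in\hbar L^2$, such that $\delta R=0$ and $\delta^2=[R,\cdot\,]$. Modulo $\hbar$ it is a DGLA. For $m\in\hbar L^1$ the twist $L^m$ has differential $\delta+[m,\cdot\,]$ and curvature $R+\delta m+\frac12[m,m]$. If this curvature vanishes, $m$ is a \emph{Maurer--Cartan element}. An element $\nu\in\hbar L^0$ acts by the gauge transformation
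\begin{equation}\label{eq:gauge}
e^\nu\cdot m=e^{\ad\nu}m-\frac{e^{\ad\nu}-1}{\ad\nu}\,\delta\nu ,
\end{equation}
and $e^{\ad\nu}\colon L^m\to L^{e^\nu\cdot m}$ is an isomorphism.

A \emph{morphism} $\Phi\colon L\to L'$ is an $L_\infty$-morphism with $\K[[\hbar]]$-multilinear Taylor coefficients $\Phi_k$, $k\ge0$, where $\Phi_0\in\hbar L'^1$. It is \emph{pointed} if $\Phi_0=0$, and \emph{strict} if only $\Phi_1$ is non-zero. We put
\[
\Phi_*(m)=\sum_{l\ge0}\frac1{l!}\Phi_l(m,\dots,m),\qquad
\Phi^m_k=\sum_{l\ge0}\frac1{l!}\Phi_{k+l}(m,\dots,m,\cdot\,,\dots,\cdot\,)\quad(k\ge1).
\]
Then $\Phi^m\colon L^m\to L'^{\Phi_*(m)}$ is a pointed morphism. The translation $t_m\colon L^m\to L$ is the isomorphism with coefficients $m$ and $\id$ in arities $0$ and $1$. It satisfies $\Phi\circ t_m=t_{\Phi_*(m)}\circ\Phi^m$.

Let $\Omega_1=\K[s,\dd s]$. A \emph{homotopy} is a morphism $L\to(E'\otimes\Omega_1)[[\hbar]]$, and $\simeq$ is the equivalence relation generated by its values at $s=0$ and $s=1$. This relation is compatible with composition, and homotopic morphisms induce the same map on gauge classes of Maurer--Cartan elements. The gauge action of $s\nu$ shows that
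\begin{equation}\label{eq:transl}
t_m\simeq t_{e^\nu\cdot m}\circ e^{\ad\nu}.
\end{equation}
A pointed morphism $f$ is an \emph{acyclic embedding} if $f_1$ is an injective quasi-isomorphism modulo $\hbar$. By Lemma~\ref{lem:ext}, morphisms extend along $f$, uniquely up to homotopy. In particular $f$ has a left inverse, and every left inverse is a homotopy inverse. We use the same terms for DGLAs over $\K$, where all morphisms and homotopies are pointed.

Now let $\bigoplus_{j\in\mathbb Z}E_j$ be a graded space with a second grading, called \emph{weight}, and give $\hbar$ weight one. A multilinear map $\sum_k\hbar^k\phi_k$ is \emph{homogeneous} if $\phi_k$ lowers the weight by $k$. Let $E^+$ and $E^-$ consist, in each degree, of the series $\sum_jx_j$ with $j$ bounded below and above, respectively. A homogeneous map extends to $E^+[[\hbar]]$. With $\hbar=1$ it also defines a map on $E^-$.

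A \emph{homogeneous algebra} is a formal curved DGLA $L=E^+[[\hbar]]$ with homogeneous structure maps. If $R=0$, setting $\hbar=1$ gives a DGLA $L^\flat=E^-$ over $\K$. A pointed homogeneous morphism $\Phi$ between such algebras gives a morphism $\Phi^\flat$. If $f$ is a homogeneous acyclic embedding, then $f^\flat_1$ is an injective quasi-isomorphism. Indeed, a cocycle in its cone can be removed weight by weight, starting from the top.

\subsection{Equivariant Polyvector Fields and Polydifferential Operators}

Polydifferential operators have bounded order and vanish on constants. Functions have degree $-1$ in $\Tp$ and in $\Dp$. We write $\mu$ for the pointwise product and $\partial=[\mu,\cdot\,]$ for the Hochschild differential, and $\partial=0$ on $\Tp$. Signs are those of \cite{EKS2}. Thus $\hkr(\pi)=\frac12\{\cdot\,,\cdot\}$ for a bivector field $\pi$, and for a function $f$ we have $[\pi,f]=\{\cdot\,,f\}$ and $[\star,f]=[\,\cdot\,,f]_\star$.

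\begin{assumption}\label{ass}
A connected Lie group $G$ of positive dimension acts on $M$ from the left and preserves a connection. The map $J\colon M\to\g^*$ is equivariant and has $0$ as a value and a regular value. The action is proper around $C=J^{-1}(0)$ and locally free on $C$.
\end{assumption}

We write $B=M_\red=C/G$. If the action on $C$ is not free, $B$ is an orbifold, and an object on $B$ is a compatible family of objects on the local slices. Our constructions on $B$ are natural under local diffeomorphisms, so this case needs no separate treatment.

Let $e_i$ be a basis of $\g$ and $e^i$ the dual basis. From now on we include $\hbar$ in the notation and put
\[
T_\g(M)=(\Sym\g^*\otimes\Tp(M))^G[[\hbar]],\qquad
D_\g(M)=(\Sym\g^*\otimes\Dp(M))^G[[\hbar]],
\]
where $\g^*$ has degree two. We call the degree in $\Sym\g^*$ the \emph{Cartan degree}. With $J=e^i\otimes J_i$ and $\lambda=e^i\otimes(e_i)_M$, both are formal curved DGLAs with differential $\partial-[J,\cdot\,]$ and curvature $\hbar\lambda$. Their Maurer--Cartan elements are, respectively, the invariant formal Poisson structures with formal momentum map $J+O(\hbar)$, and the \emph{equivariant star products} $(\star,H)$. The latter are invariant star products with a quantum momentum map $H=J+O(\hbar)$, see \cite{EKS1,EKS2}. We abbreviate $T_B=\Tp(B)[[\hbar]]$ and $D_B=\Dp(B)[[\hbar]]$.

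\subsection{The Local Formality}

Consider a product of two formal vector spaces and a star product $\star$ on the second factor. For a polydifferential operator $D$ on the first factor put
\[
\cotr_\star(D)(f_0\otimes w_0,\dots,f_k\otimes w_k)=D(f_0,\dots,f_k)\otimes(w_0\star\dots\star w_k),
\]
and $\cotr_\star(f)=f\otimes1$ on functions. This is the cotrace, cf.\ \cite{Lod}. It commutes with the insertion of operators into each other and sends $\mu$ to $\mu\otimes\star$. Its values commute with the functions on the second factor and with the derivations of $\star$.

\begin{definition}\label{def:adm}
A family $U\colon\Tp\to\Dp$ of $L_\infty$-morphisms, one for the formal vector space of each dimension, with polydifferential Taylor coefficients, is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(K1)] $U$ is equivariant under linear maps, and $U_1=\hkr$.
\item[(K2)] For $k\ge2$, $U_k$ vanishes if all arguments are vector fields, or if one is a linear vector field.
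\item[(K3)] Let $\pi$ be a constant bivector. Then $\mu+U_*(\hbar\pi)$ is the Weyl--Moyal product $\sW$. For $k\ge2$, $U_k$ vanishes if one argument is a function and each of the others is a function, a vector field or $\pi$.
\item[(K4)] On a product, let $X_1,\dots,X_k$ with $k\ge1$ be polyvector fields on the first factor. Let $Z_1,\dots,Z_l$ be functions or vector fields, and $\pi$ a constant bivector, on the second factor. Then
\[
U^{\hbar\pi}_{k+l}(X_1,\dots,X_k,Z_1,\dots,Z_l)=
\begin{cases}\cotr_{\sW}U_k(X_1,\dots,X_k)&\text{if }l=0,\\ 0&\text{if }l>0.\end{cases}
\]
\end{itemize}
\end{definition}

Kontsevich's morphism and its twists by graph cocycles are admissible by Proposition~\ref{prop:adm}. We fix one admissible $U$ for the rest of the paper.

\section{The Formality and Reduction Morphisms}\label{sec:arrows}

\subsection{Globalization in the Cartan Model}

We use the jet form of the Fedosov resolution, cf.\ \cite{CFT,Dol}. The bundle $\Jet W$ of infinite jets of a vector bundle $W$ carries a canonical flat connection $\nabla$. We write $\tau$ for the map that sends a section to its jet.

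\begin{lemma}\label{lem:spencer}
Let $W\to N$ be an equivariant vector bundle, and suppose that $TN$ and $W$ have invariant connections. Then $\tau\colon\Gamma(W)^G\to(\Omega(N,\Jet W)^G,\nabla)$ is an injective quasi-isomorphism.
\end{lemma}

\begin{proof}
This is Fedosov's argument. The connections identify $\Jet W$ with $\prod_k\Sym^kT^*N\otimes W$. Then $\nabla$ is minus the Koszul differential plus terms that do not lower $k$. The standard contraction of the Koszul complex raises $k$. Hence the perturbation series converges, and it gives an equivariant contraction onto $\Gamma(W)$.
\end{proof}

Let $f\colon N\to M$ be an equivariant map. Put
\[
\cD(N)=\big(\Sym\g^*\otimes\Omega(N,f^*\Jet\Dp)\big)^G[[\hbar]],\qquad
\delta=\nabla-\hbar\iota+\partial-[J,\cdot\,],\qquad R=\hbar\lambda ,
\]
and define $\cT(N)$ in the same way. Here $\iota=e^i\otimes\iota_{(e_i)_N}$ is the contraction of forms, and $J$ and $\lambda$ stand for their jets. An element $\xi\in\g$ acts on jet-valued forms by
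\begin{equation}\label{eq:cartan}
\mathcal L_\xi=[\nabla,\iota_\xi]+\ad\lambda(\xi),
\end{equation}
as one checks on forms times jets of sections. An invariant element $X$ satisfies $\mathcal L_\xi X(\xi)=0$. Hence $\delta^2=[\hbar\lambda,\cdot\,]$, and $\cT(N)$ and $\cD(N)$ are formal curved DGLAs. Pull-back along equivariant maps over $M$ is a strict morphism.

In each total degree, the form degree and the Cartan degree are bounded. Lemma~\ref{lem:spencer}, applied to the operators of each order, therefore shows that
\[
\tau\colon T_\g(M)\to\cT(M),\qquad\tau\colon D_\g(M)\to\cD(M)
\]
are strict acyclic embeddings.

A \emph{chart family} on $N$ is a smooth $G$-equivariant family $\phi$ of formal diffeomorphisms $\phi_y\colon(T_{f(y)}M,0)\to(M,f(y))$, $y\in N$, tangent to the identity. The exponential map of an invariant connection gives one. Choose a local frame of $f^*TM$. Then $\phi$ identifies the jets with polyvector fields and polydifferential operators on a formal vector space, and $\nabla=\dd+\ad\omega$. Here $\omega$ is a one-form with values in formal vector fields, and $\dd\omega+\frac12[\omega,\omega]=0$. We extend $U$ multilinearly over $\Sym\g^*\otimes\Omega(N)[[\hbar]]$ and put
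\[
\cU^\phi=U^{\omega-J}.
\]
The sums are finite, because $\omega$ raises the form degree and $J$ raises the Cartan degree.

\begin{proposition}\label{prop:global}
The map $\cU^\phi\colon\cT(N)\to\cD(N)$ is a well-defined acyclic embedding. It commutes with pull-backs, and its homotopy class does not depend on $\phi$.
\end{proposition}

\begin{proof}
A change of frame acts linearly and adds to $\omega$ a form with values in linear vector fields. By (K1) and (K2), $\cU^\phi$ is therefore globally defined. It is equivariant and commutes with pull-backs by construction.

The multilinear extension of $U$ commutes with the derivation $\dd-\hbar\iota$ of the coefficients. By (K2) and (K3) we have $U_*(\omega-J)=\omega-J$. Twisting is a formal identity that does not need the differential to square to zero. It shows that $\cU^\phi$ satisfies the $L_\infty$-relations for the differentials $\delta$ and the curvature term
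\[
(\dd-\hbar\iota)(\omega-J)+\tfrac12[\omega-J,\omega-J]=-\hbar\,\iota\omega ,
\]
where we used $\nabla J=0$. Since $\phi$ is equivariant, $\mathcal L_\xi=[\dd,\iota_\xi]+\ad\ell(\xi)$ with a linear vector field $\ell(\xi)$. Comparison with \eqref{eq:cartan} gives $-\iota\omega=\lambda-\ell$. By (K2), $\cU^\phi_1(\ell)=\ell$, and the higher coefficients vanish on $\ell$. So the relations also hold with curvature $\hbar\lambda$.

Filter by form degree plus Cartan degree. On the associated graded, $\cU^\phi_1$ is the fibrewise map $\hkr$, which has a contraction that is equivariant under linear maps. Hence $\cU^\phi$ is an acyclic embedding.

Two chart families are related by $\phi^1=\phi^0\circ\psi$, with $\psi$ tangent to the identity. Then $\phi^s=\phi^0\circ(\id+s(\psi-\id))$ is a chart family on $N\times\mathbb R$. By the Poincar\'e lemma, the pull-back $\cD(N)\to\cD(N\times\mathbb R)$ is an acyclic embedding. The restrictions to $s=0$ and $s=1$ are both left inverses of it, so they are homotopic. Naturality now gives $\cU^{\phi^0}\simeq\cU^{\phi^1}$.
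\end{proof}

\begin{definition}
The \emph{equivariant formality} $F^\g\colon T_\g(M)\to D_\g(M)$ is the composition of $\cU^\phi\circ\tau$ with a left inverse of $\tau\colon D_\g(M)\to\cD(M)$.
\end{definition}

Thus $F^\g$ is a pointed homotopy equivalence. Its homotopy class is independent of the choices and is characterized by
\begin{equation}\label{eq:Fg}
\tau\circ F^\g\simeq\cU^\phi\circ\tau .
\end{equation}
The \emph{equivariant Kontsevich class} of an equivariant star product is the gauge class that corresponds to it under $F^\g$.

For the trivial group the construction is Dolgushev's \cite{Dol}, and it is defined over $\K$. Applied to $B$, it gives $\cU_B\colon\cT_B\to\cD_B$ and $F_\red\colon T_B\to D_B$ with
\begin{equation}\label{eq:Fred}
\tau\circ F_\red\simeq\cU_B\circ\tau .
\end{equation}

\begin{remark}
In Cartan degree zero, \eqref{eq:Fg} is the defining property of Dolgushev's invariant formality. If the invariant connection is flat and torsion-free, $\omega$ takes values in affine vector fields, on which Kontsevich's $U_k$ vanish for $k\ge2$. Then $F^\g$ is represented by Kontsevich's formula in affine coordinates, extended over $\Sym\g^*$ and twisted by $-J$.
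\end{remark}

\subsection{Reduction through Relative Cochains}

An equivariant tubular neighbourhood identifies a neighbourhood of $C$ with an open subset of $C\times\g^*$, in such a way that $J$ becomes the projection \cite[Lemma~3]{BHW}. This uses only properness. We give $J_i$ weight $1$, and we give $\partial/\partial J_i$ and $e^i$ weight $-1$.

The invariant elements on $C\times\g^*$ that are polynomial along $\g^*$ define homogeneous algebras $T_\Tay$ and $D_\Tay$, with differential $\partial-[J,\cdot\,]$ and curvature $\hbar\lambda$. Taylor expansion along $C$ gives strict morphisms
\[
\Tay\colon T_\g(M)\to T_\Tay,\qquad\Tay\colon D_\g(M)\to D_\Tay .
\]
We regard $T_B$ and $D_B$ as homogeneous algebras with $E=E_0$.

As in \cite{EKS1,EKS2}, each Taylor algebra has a distinguished Maurer--Cartan element of weight zero. The classical one is $\hbar\pi$, where
\[
\{f,f'\}=0,\qquad\{f,J_\xi\}=\xi_Cf,\qquad\{J_\xi,J_\eta\}=J_{[\xi,\eta]}
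\]
for $f,f'\in C^\infty(C)$. The quantum one is $\hbar m_G=\star_G-\mu$, where $\star_G$ is the Gutt product. It is the product of the crossed product $\cA=C^\infty(C)\rtimes\cE$, where $\cE$ is the enveloping algebra of $(\g,\hbar[\cdot\,,\cdot])$ and $[J_\xi,f]_{\star_G}=-\hbar\xi_Cf$. The space $C^\infty(C)\otimes\Sym\g[\hbar]$ is identified with $\cA$ by symmetrization, with $\cE$ on the right. Hence $f\star_GJ_i=fJ_i$, and the left ideal $\cA\g$ generated by the $J_i$ consists of the functions vanishing on $C$.

Let $T^\rel\subset T_\Tay^{\hbar\pi}$ consist of the elements of Cartan degree zero that commute with $J$. It is a subalgebra, and
\[
T^\rel=\Big(\prod_{j\ge0}\Sym^j\g\otimes\Tp(C)\Big)^G[[\hbar]],\qquad
\delta=\pm\hbar\,(e_i)_C\wedge\frac{\partial}{\partial J_i}.
\]
This is the Cartan model of \cite{EKS1}.

On the quantum side, call a cochain of Cartan degree zero \emph{relative} if it defines a map of $\cE$-bimodules $\cA\otimes_\cE\dots\otimes_\cE\cA\to\cA$. In degree $-1$ this means that it commutes with $\cE$. Relative cochains are stable under insertion and under $[\star_G,\cdot\,]$. As they vanish on constants, they vanish whenever an argument is one of the $J_i$.

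By the Poincar\'e--Birkhoff--Witt theorem, the $k$-fold tensor product over $\cE$ is $C^\infty(C)^{\otimes k}\otimes\cE$. So every element of $(\Sym\g\otimes\Dp(C))^G$ has a unique relative extension, computed by commuting all factors from $\cE$ to the right; invariance gives the left linearity. The extension is homogeneous and polydifferential in each order of $\hbar$. Modulo $\hbar$ it is the $\Sym\g$-multilinear extension. We obtain a homogeneous subalgebra
\[
D^\rel\cong\Big(\prod_{j\ge0}\Sym^j\g\otimes\Dp(C)\Big)^G[[\hbar]]\ \subset\ D_\Tay^{\hbar m_G}.
\]
For $D$ in $T^\rel$ or $D^\rel$, and local functions $u_0,\dots,u_k$ on $B$, put
\[
\rho(D)(u_0,\dots,u_k)=D(u_0,\dots,u_k)\big|_C .
\]

\begin{proposition}\label{prop:rel}
The maps $\rho\colon T^\rel\to T_B$ and $\rho\colon D^\rel\to D_B$ are strict homogeneous morphisms. The inclusions $T^\rel\subset T_\Tay^{\hbar\pi}$ and $D^\rel\subset D_\Tay^{\hbar m_G}$ are acyclic embeddings. The map $\rho^\flat\colon T^{\rel,\flat}\to\Tp(B)$ is a quasi-isomorphism.
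\end{proposition}

\begin{proof}
The value of a relative cochain on invariant functions is an invariant function on $C$ plus an element of $\cA\g$. Invariant functions commute with the $J_i$. So if one argument lies in $\cA\g$ and the others are invariant, the factor $J_i$ moves out to the right, and the value lies in $\cA\g$. Hence $\rho$ commutes with insertions. The same argument applies to $\star_G$, with $\rho(\star_G)=\mu$. The classical statement follows from the formula for $\delta$ and the fact that elements of $T^\rel$ do not differentiate along $\g^*$.

For the inclusions we work modulo $\hbar$ and in a fixed weight. The classical complex is $(\Sym\g^*\otimes\Lambda\g^*\otimes\Sym\g\otimes\Tp(C))^G$, with the Koszul differential on the first two factors. It contracts onto $T^\rel/\hbar$. The map $\hkr$ commutes with $[J,\cdot\,]$. It is a quasi-isomorphism for $\partial$ on invariants, both for the relative and for the Taylor complexes. Indeed, on operators of bounded order, $\partial$ is a map of constant rank between equivariant vector bundles over $C$, and these split because the action is proper. So the quantum case follows from the classical one.

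Finally, a principal connection splits $TC=H\oplus(C\times\g)$. Up to the shift of degree, $T^{\rel,\flat}$ becomes $(\Sym\g\otimes\Lambda\g\otimes\Gamma(\Lambda H))^G$, with the polynomial de Rham differential of $\g^*$ up to sign. Its cohomology is $\Gamma(\Lambda H)^G=\Tp(B)$.
\end{proof}

\begin{definition}\label{def:red}
Let $\cR_T\colon T_\Tay^{\hbar\pi}\to T_B$ and $\cR_D\colon D_\Tay^{\hbar m_G}\to D_B$ be extensions of $\rho$. The \emph{reduction morphisms} are
\[
\Tred=\cR_T\circ t_{\hbar\pi}^{-1}\circ\Tay,\qquad
\Dred=\cR_D\circ t_{\hbar m_G}^{-1}\circ\Tay .
\]
\end{definition}

\begin{proposition}\label{prop:choices}
The morphisms of \cite{EKS1,EKS2} are reduction morphisms in this sense. The homotopy classes of $\Tred$ and $\Dred$ depend neither on the extensions nor on the tubular neighbourhood.
\end{proposition}

\begin{proof}
In both papers the morphism is the composition of three maps: the Taylor expansion, an $L_\infty$-projection onto the Cartan model twisted by $-\hbar\pi$ or $-\hbar m_G$, and the projection to $B$. The Taylor algebra of \cite{EKS2} contains ours. In \cite{EKS1} the $L_\infty$-projection is a left inverse of the inclusion of $T^\rel$.

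In \cite[Section~3]{EKS2} its linear term restricts a cochain to $C^\infty(C)$. Its higher terms vanish when all arguments are annihilated by the contracting homotopy used there. That homotopy has one term that lowers the Cartan degree and one that inserts some $J_i$ as an argument, so it annihilates $D^\rel$. Thus in both cases the restriction to the relative algebra is $\rho$.

Independence of the extension is Lemma~\ref{lem:ext}. By the same lemma we may take $\cR=\cR_D\circ t_{\hbar m_G}^{-1}$ homogeneous. As observed in \cite{EKS2}, a second tubular neighbourhood replaces $\Tay$ by $e^{\ad Z}\circ\Tay$. Here $Z$ is an invariant formal vector field of positive weights with $ZJ=0$: it is the logarithm of the transition map. Hence $\delta Z=0$. Composing $\cR$ with the gauge action of $sZ$ gives the coefficients
\[
\cR_k(e^{s\ad Z}\cdot\,,\dots,e^{s\ad Z}\cdot\,)-\dd s\,\cR_{k+1}(Z,e^{s\ad Z}\cdot\,,\dots,e^{s\ad Z}\cdot\,).
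\]
In $D_B$ the weight is the order in $\hbar$. So these coefficients are polynomial in $s$ in each order, and the one with $k=0$ is divisible by $\hbar$. They form a homotopy from $\cR$ to $\cR\circ e^{\ad Z}$. The classical case is identical.
\end{proof}

\section{Comparison of Quantization and Reduction}\label{sec:comparison}

\subsection{Adapted Charts and Relative Jets}

Let $\Delta(\xi)=\operatorname{tr}\ad\xi$ be the modular character. Choose an invariant metric on $C$ and put $w=-\log\|(e_1)_C\wedge\dots\wedge(e_n)_C\|$, where $n=\dim\g$. Then $w(gc)=w(c)+\log\det\Ad_g$. If $\Delta\ne0$, then $\ker\dd w$ is an invariant distribution transverse to the orbits, and we choose a principal connection $\theta$ on $C\to B$ whose horizontal spaces lie in it. In this case $\Delta(\theta)=\dd w$. If $\Delta=0$, any $\theta$ will do.

Fix a torsion-free connection on $B$. For $c\in C$ over $b\in B$ and $x\in T_bB$, let $\kappa_c(x)$ be the endpoint of the horizontal lift through $c$ of the geodesic with initial velocity $x$. Put
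\[
\phi_c(x,g,\alpha)=(g\,\kappa_c(x),\alpha)\in C\times\g^*,\qquad g\in G,\quad\alpha\in\g^* .
\]
We identify $G\times\g^*$ with $T^*G$ so that $\alpha$ is the momentum map of the left translations. On $T^*G$ we use the coordinates $(q,p)$, where $g=\exp q$ and $p$ are the conjugate momenta. We have
\[
h\,\phi_c(x,g,\alpha)=\phi_{hc}(x,hgh^{-1},\Ad_{h^{-1}}^*\alpha),
\]
and conjugation is linear in $(q,p)$. So $\phi$ is a chart family on $C$, once its domain is identified with $T_cM$ by its derivative. We always use local frames that consist of a frame pulled back from $B$ and the fixed bases of $\g$ and $\g^*$.

In these charts $\pi$ is the constant bivector with $\{q^i,p_j\}=\delta^i_j$. The objects $J$, $\lambda$ and $\star_G$ involve only $(q,p)$ and do not depend on $c$. For $\eta\in\g\otimes\K[[x]]$, let $Y_\eta$ be the vector field generating $(x,g,\alpha)\mapsto(x,g\exp(t\eta(x)),\alpha)$, and put $P_\eta=\langle\alpha,\Ad_g\eta\rangle$. Both are left invariant, and $Y_\eta$ preserves $J$, $\pi$ and $\star_G$. Moreover,
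\begin{equation}\label{eq:YP}
[Y_\eta,Y_\zeta]=Y_{[\eta,\zeta]},\qquad Y_\eta P_\zeta=P_{[\eta,\zeta]},\qquad
[\pi,P_\eta]=Y_\eta,\qquad[\star_G,P_\eta]=\hbar Y_\eta .
\end{equation}
In the last two identities both sides are derivations that agree on functions of $(x,q)$ and annihilate the $J_i$.

\begin{lemma}\label{lem:omega}
In these charts $\omega=\omega_B-Y_\theta+Y_A$. Here $\omega_B$ is the corresponding form for the exponential charts of $B$, and $A$ is a globally defined invariant horizontal one-form with values in $\g\otimes\K[[x]]$. It satisfies $\Delta(A)=0$.
\end{lemma}

\begin{proof}
Write the derivative of $c\mapsto\kappa_c(x)$ as $T\kappa_c(v(x))+\eta(x)_C$. For every function $F$ we get $\dd(F\circ\phi)=(v+Y_\eta)(F\circ\phi)$, so $\omega=-v-Y_\eta$. Projecting to $B$ gives $-v=\omega_B$. A change of frame alters $v$ by a linear vector field and transforms $\eta$ tensorially. Since $\kappa_{hc}=h\kappa_c$, the form $\eta$ is equivariant and $\iota_\xi\eta=\xi$. Hence $A=\theta-\eta$ is invariant and horizontal.

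If $\Delta\ne0$, then $w$ is constant on horizontal curves, so $w\circ\phi_c=w(c)+\log\det\Ad_g$. Taking $F=w$ gives $\dd w=\Delta(\eta)$, and thus $\Delta(A)=0$.
\end{proof}

The scaling of $\g^*$ fixes $C$, so it defines weights on $\cT(C)$ and $\cD(C)$. Let $\cT^+$ and $\cD^+$ be the homogeneous algebras built from the weight components. Then $\cT^+=\cT(C)$, and expansion in $\alpha$ gives a strict morphism $\cD(C)\to\cD^+$. Since $\omega$ and $J$ have weight zero, $\cU^\phi$ induces a homogeneous morphism $\cU\colon\cT^+\to\cD^+$. We put
\[
\cT=(\cT^+)^{\hbar\pi},\qquad\cD=(\cD^+)^{\hbar m_G}.
\]

Let $\cD^\rel\subset\cD$ consist of the horizontal forms of Cartan degree zero whose values are relative cochains in each fibre. These values commute with all $J_i$ and all $\lambda(\xi)$. Let $\cT^\rel\subset\cT$ consist of the horizontal forms of Cartan degree zero whose values commute with all $J_i$ and all $\lambda(\xi)$. By \eqref{eq:cartan}, $\nabla$ preserves horizontality on these spaces, so they are subalgebras. The definition of $\rho$ applies fibrewise, and we get a commutative diagram of strict homogeneous morphisms
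\begin{equation}\label{eq:reldiag}
\begin{tikzcd}
D_B\arrow[d,"\tau"'] & D^\rel\arrow[l,"\rho"']\arrow[r,hook]\arrow[d,"\tau"] & D_\Tay^{\hbar m_G}\arrow[d,"\tau"]\\
\cD_B & \cD^\rel\arrow[l,"\rho"']\arrow[r,hook] & \cD .
\end{tikzcd}
\end{equation}
There is an analogous diagram for polyvector fields.

\begin{lemma}\label{lem:reljets}
In both diagrams, all arrows other than $\rho$ are acyclic embeddings. The map $\rho^\flat\colon\cT^{\rel,\flat}\to\cT_B^\flat$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We work modulo $\hbar$, in a fixed weight, and with operators of bounded order. For the right vertical arrow apply Lemma~\ref{lem:spencer} on $C$, and for the left one apply it on $B$. For the middle one, let $W\to C$ be the bundle with sections $\Sym^j\g\otimes\Dp(C)$ of the given order. By the fibrewise Poincar\'e--Birkhoff--Witt theorem, the relative cochains in a fibre are the $\g$-invariant jets of sections of $W$. These are the jets of sections of $W/G\to B$. So the middle arrow is $\tau\colon\Gamma(W/G)\to\Omega(B,\Jet(W/G))$, and Lemma~\ref{lem:spencer} applies again. The same argument works for polyvector fields. The remaining claims follow from Proposition~\ref{prop:rel} and the commutativity of the diagrams.
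\end{proof}

\subsection{From the Moyal Product to the Gutt Product}

The morphism $\cU$ does not send $\hbar\pi$ to $\hbar m_G$. The next lemma corrects this by a gauge transformation.

\begin{lemma}\label{lem:moyal}
There is an invariant zero-form $X\in\hbar\cD^+$ of weight zero, with values in differential operators, such that $\cV=e^{\ad X}\circ\cU^{\hbar\pi}$ is a pointed homogeneous morphism $\cT\to\cD$ and
\begin{equation}\label{eq:UV}
\cU\circ t_{\hbar\pi}\simeq t_{\hbar m_G}\circ\cV .
\end{equation}
Moreover,
\[
e^{\ad X}\circ\cotr_{\sW}=\cotr_{\star_G},\qquad e^XP_\eta=P_\eta+\tfrac\hbar2\Delta(\eta).
\]
\end{lemma}

\begin{proof}
Put $\beta=\cU_*(\hbar\pi)$. Then $\beta-\hbar m_G$ is a Maurer--Cartan element in the weight zero part of $\hbar\cD$. The quotients of the $\hbar$-adic filtration of this DGLA are the components of negative weight of $\cD/\hbar\cD$. They are acyclic by Lemma~\ref{lem:reljets}, because $D^\rel/\hbar D^\rel$ has no negative weights. Order by order, we therefore find $X$ of degree and weight zero, divisible by $\hbar$, with $e^X\cdot\beta=\hbar m_G$. A priori $X$ could also contain a one-form with values in functions. This term vanishes, since functions have non-negative weight. Now \eqref{eq:UV} follows from \eqref{eq:transl}.

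We have $\omega-J+\beta=U_*(\omega-J+\hbar\pi)$. By (K3), the part of $\beta$ of form degree zero is $\sW-\mu$. In form degree zero, the equation $e^X\cdot\beta=\hbar m_G$ thus reads $e^{\ad X}(\sW-J)=\star_G-J$. So in each fibre $S=e^X$ is an isomorphism from $\sW$ to $\star_G$ that fixes the $J_i$. For reasons of weight, $S$ also fixes the functions of $(x,q)$. These and the $J_i$ generate the algebra of functions that are polynomial in $p$. Hence $S=\id\otimes S_0$, where $S_0$ acts only on $(q,p)$. This proves the statement on cotraces.

Finally, write $P_\eta=h^iJ_i$ with $h^i=\langle e^i,\Ad_g\eta\rangle$. Then
\[
\{h^i,J_i\}=\langle e^i,[e_i,\Ad_g\eta]\rangle=-\Delta(\eta).
\]
So $h^i\sW J_i=P_\eta-\frac\hbar2\Delta(\eta)$, and $S$ maps this element to $h^i\star_GJ_i=P_\eta$.
\end{proof}

\subsection{Decoupling}

In this subsection we set $\hbar=1$ and omit the symbol $\flat$. All algebras are then DGLAs over $\K$. The filtration by form degree plus Cartan degree is finite in each total degree, and all our maps respect it. It makes the series below finite.

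Let $\gamma=\pm P_A$, with the sign chosen so that $[\pi,\gamma]=Y_A$. This is a one-form with values in functions, so it has degree zero. It is horizontal and its values are left invariant. Hence it lies both in $\cT^\rel$ and in $\cD^\rel$, and $\rho(\gamma)=0$.

\begin{lemma}\label{lem:decouple}
The Maurer--Cartan elements $a_s=e^{s\gamma}\cdot0$ take values in vector fields and functions, and they are given by the same expression in $\cT$ and in $\cD$. For $a=a_1$ we have
\begin{equation}\label{eq:decoupled}
\omega-J+a=\omega_B+(P_K-Y_\theta-J),
\end{equation}
where $K$ is a two-form with values in $\g$ that does not depend on $x$.
\end{lemma}

\begin{proof}
We have $\iota\gamma=0$ and $[J,\gamma]=0$. By \eqref{eq:YP}, in both algebras $\delta\gamma=Y_A+\nabla\gamma$. The two-forms $\nabla\gamma$ and $[\gamma,Y_A]$ take values in functions of the form $P_\eta$, and functions commute with $\gamma$. So \eqref{eq:gauge} gives $a_s=-sY_A+P_{K_s}$ for a two-form $K_s$ with values in $\g\otimes\K[[x]]$.

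Put $K=K_1$, and consider the part of the Maurer--Cartan equation of $a$ that is a two-form with values in vector fields. Since $\omega$ is flat, it says that the curvature of $\omega-Y_A=\omega_B-Y_\theta$ equals $-[\pi,P_K]=-Y_K$. The form $\omega_B$ is flat and commutes with $Y_\theta$. Hence $K=\dd\theta-\frac12[\theta,\theta]$, which does not depend on $x$.
\end{proof}

The bracketed term in \eqref{eq:decoupled} lives on the factor $T^*G$. Let $\inc\colon\cT_B\to\cT$ pull back a form to $C$ and regard its values as polyvector fields in $(x,q,p)$. Define $\cotr\colon\cD_B\to\cD$ in the same way, using $\cotr_{\star_G}$. The images of both maps are invariant and relative, and they commute with $P_K$, $Y_\theta$ and $J$. So by \eqref{eq:decoupled} they are strict morphisms into the twists $\cT^a$ and $\cD^a$. We obtain strict morphisms
\[
j_T=e^{-\ad\gamma}\circ\inc\colon\cT_B\to\cT^\rel,\qquad
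j_D=e^{-\ad\gamma}\circ\cotr\colon\cD_B\to\cD^\rel .
\]
Since $\rho(\gamma)=0$, they satisfy $\rho\circ j_T=\id$ and $\rho\circ j_D=\id$.

\begin{proposition}\label{prop:key}
The morphisms $\cV\circ j_T$ and $j_D\circ\cU_B$ from $\cT_B$ to $\cD$ are homotopic.
\end{proposition}

\begin{proof}
We have $\cV^{a_s}=e^{\ad X}\circ U^{\omega-J+\pi+a_s}$. The element $\omega-J+a_s$ takes values in vector fields and functions. By (K3), Lemma~\ref{lem:moyal} and $\Delta(A)=0$, we get
\[
\cV^{a_s}_1(\gamma)=e^X\gamma=\gamma .
\]
Lemma~\ref{lem:twist} then gives $\cV_*(a)=a$ and $\cV\simeq e^{-\ad\gamma}\circ\cV^a\circ e^{\ad\gamma}$. Hence $\cV\circ j_T\simeq e^{-\ad\gamma}\circ\cV^a\circ\inc$.

To compute $\cV^a\circ\inc$, insert \eqref{eq:decoupled}. By (K4), every term that contains $P_K$, $Y_\theta$ or $J$ vanishes, and the insertions of $\pi$ sum to the cotrace. Therefore
\[
\cV^a\circ\inc=e^{\ad X}\circ\cotr_{\sW}\circ U^{\omega_B}=\cotr\circ\cU_B .\qedhere
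\]
\end{proof}

\subsection{Commutativity of the Diagram}

We write $\tau$ also for the composite embeddings $T^\rel\to\cT$ and $D^\rel\to\cD$. Choose a homogeneous left inverse $\sigma\colon\cD\to D^\rel$ of the second one, and put
\[
\Psi=\sigma\circ\cV\circ\tau\colon T^\rel\to D^\rel .
\]
This morphism is pointed and homogeneous.

\begin{proposition}\label{prop:relcomm}
The morphisms $\rho\circ\Psi$ and $F_\red\circ\rho$ from $T^\rel$ to $D_B$ are homotopic over $\K[[\hbar]]$.
\end{proposition}

\begin{proof}
First set $\hbar=1$ and omit $\flat$. By Lemma~\ref{lem:ext}, $\tau\sigma\simeq\id$. By Lemma~\ref{lem:reljets}, the right inverse $j_T$ of $\rho$ is an injective quasi-isomorphism, so $j_T\rho\simeq\id$ on $\cT^\rel$. Using Proposition~\ref{prop:key} and \eqref{eq:Fred}, we get homotopies of morphisms $T^\rel\to\cD$:
\[
\tau\Psi\simeq\cV\tau\simeq\cV j_T\rho\,\tau=\cV j_T\tau\rho\simeq j_D\,\cU_B\,\tau\rho\simeq j_D\tau F_\red\,\rho .
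\]
Both ends take values in $\cD^\rel$. The inclusion of $\cD^\rel$ has a left inverse, so the two ends are homotopic as morphisms into $\cD^\rel$. Applying $\rho$ gives $\tau\rho\Psi\simeq\tau F_\red\,\rho$, and we may cancel $\tau$. This proves
\begin{equation}\label{eq:flat}
(\rho\Psi)^\flat\simeq(F_\red\,\rho)^\flat .
\end{equation}

Now we restore $\hbar$. Let $r\colon T^\rel\to T^{\rel,\flat}[[\hbar]]$ be the $\K[[\hbar]]$-linear map that multiplies $(\Sym^j\g\otimes\Tp(C))^G$ by $\hbar^j$. It is defined because all weights $j$ are non-negative. It is a strict morphism because the structure maps are homogeneous. Every pointed homogeneous morphism $\Phi\colon T^\rel\to D_B$ equals $\Phi^\flat\circ r$, where $\Phi^\flat$ is extended $\hbar$-linearly. So it suffices to extend the homotopies in \eqref{eq:flat} $\hbar$-linearly and compose them with $r$.
\end{proof}

\begin{theorem}\label{thm:main}
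Under Assumption~\ref{ass}, and for every admissible local formality $U$,
\[
\Dred\circ F^\g\simeq F_\red\circ\Tred\colon T_\g(M)\longrightarrow\Dp(M_\red)[[\hbar]] .
\]
If $\Tred$ and $\Dred$ are pointed, as are those of \cite{EKS1,EKS2}, the homotopies can be chosen pointed.
\end{theorem}

\begin{proof}
The morphism $\rho\sigma\tau\colon D_\Tay^{\hbar m_G}\to D_B$ extends $\rho$. By Proposition~\ref{prop:choices} we may use it as $\cR_D$. Let $\res$ denote the restrictions $\cT(M)\to\cT^+$ and $\cD(M)\to\cD^+$. They satisfy $\res\circ\tau=\tau\circ\Tay$.

Let $\cU_M\colon\cT(M)\to\cD(M)$ be the morphism used to define $F^\g$. Its chart family restricts to one on $C$. By Proposition~\ref{prop:global} we may exchange this restriction for the adapted family, so $\res\circ\cU_M\simeq\cU\circ\res$. With \eqref{eq:Fg} and \eqref{eq:UV} we find
\begin{align*}
\Dred F^\g
&=\rho\sigma\,t_{\hbar m_G}^{-1}\,\res\,\tau F^\g
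\simeq\rho\sigma\,t_{\hbar m_G}^{-1}\,\res\,\cU_M\tau\\
&\simeq\rho\sigma\,t_{\hbar m_G}^{-1}\,\cU\,\tau\,\Tay
\simeq(\rho\sigma\cV\tau)\,t_{\hbar\pi}^{-1}\,\Tay .
\end{align*}
On the other hand, $F_\red\Tred=(F_\red\cR_T)\,t_{\hbar\pi}^{-1}\,\Tay$. The two morphisms in parentheses go from $T_\Tay^{\hbar\pi}$ to $D_B$. Their restrictions to $T^\rel$ are $\rho\Psi$ and $F_\red\,\rho$, which are homotopic by Proposition~\ref{prop:relcomm}. The inclusion of $T^\rel$ is a homotopy equivalence, so the two morphisms are homotopic.

Since $\lambda\ne0$, the last statement follows from Lemma~\ref{lem:pointed}.
\end{proof}

Pointed homotopy is the notion used in \cite{ENST}. We now pass to Maurer--Cartan elements, assuming that the action on $C$ is free. By \cite[Section~5]{EKS1}, $\Tred$ induces the reduction of formal Poisson structures by the Koszul complex, which is the formal version of Marsden--Weinstein reduction. By \cite[Section~4]{EKS2}, $\Dred$ induces BRST reduction up to equivalence, with the quantized Koszul differential normalized as there. Theorem~\ref{thm:main} therefore gives the following.

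\begin{corollary}\label{cor:classes}
Let the action on $C$ be free, and let $(\star,H)$ be an equivariant star product with equivariant Kontsevich class $[(\pi_\hbar,J_\hbar)]$. Then the Kontsevich class of the BRST reduced star product on $M_\red$ is the class of the reduction of $(\pi_\hbar,J_\hbar)$.
\end{corollary}

\begin{remark}\label{rem:sharp}
The normalization of $F^\g$ matters. For $\chi\in(\g^*)^G$, the shift $H\mapsto H+\hbar\chi$ is an automorphism of $D_\g(M)$. Composing $F^\g$ with it gives another homotopy equivalence, which can be made pointed by Lemma~\ref{lem:pointed}. Take $G=S^1$ acting on $\mathbb C^2$ with $C=S^3$, and $\chi\ne0$. By \cite{Rei}, the shift changes the characteristic class of the reduced star product on $\mathbb{CP}^1$ by a non-zero multiple of the Chern class of the Hopf bundle. So \eqref{eq:square} does not commute for the shifted morphism.
\end{remark}

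\appendix

\section{Homotopies of Curved Morphisms}\label{app:homotopy}

Let $\Conv(L,L')$ be the space of sequences $(\phi_k)_{k\ge0}$ of multilinear maps $\Sym^k(L[1])\to L'$ with $\phi_0\in\hbar L'$. It is a curved DGLA, the convolution algebra, and its Maurer--Cartan elements are the morphisms $L\to L'$, see \cite{KS2}.

We give a map of arity $k$ and order $\hbar^l$ the filtration degree $k+2l$. This filtration is complete and starts in degree one. Insertion of the curvature or of the bracket of $L$ raises it. So the differential of the associated graded is induced by the differentials of $L/\hbar L$ and $L'/\hbar L'$. Gauge equivalent morphisms $\Phi$ and $e^\nu\cdot\Phi$ are homotopic, by means of $e^{s\nu}\cdot\Phi$.

The first lemma is a standard argument of Goldman--Millson type.

\begin{lemma}\label{lem:ext}
Let $f\colon L\to L'$ be an acyclic embedding. For every morphism $\Phi\colon L\to L''$ there is a morphism $\Phi'\colon L'\to L''$ with $\Phi'f=\Phi$, and any two such extensions are homotopic. If $f$ and $\Phi$ are homogeneous, $\Phi'$ can be chosen homogeneous. In particular, $f$ has a pointed left inverse, and every left inverse $\sigma$ satisfies $f\sigma\simeq\id$. The same holds for DGLAs over $\K$.
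\end{lemma}

\begin{proof}
Composition with $f$ is a strict filtered morphism $f^*\colon\Conv(L',L'')\to\Conv(L,L'')$. On the associated graded it is induced by the symmetric powers of $f_1$ modulo $\hbar$, so it is a surjective quasi-isomorphism there. Hence $f^*$ is surjective, and its kernel $\mathfrak a$ has acyclic associated graded.

Choose any preimage of $\Phi$. Its Maurer--Cartan expression lies in $\mathfrak a$. The leading term of this expression is closed by the Bianchi identity, hence exact, and we remove it by changing the preimage within $\mathfrak a$. Iterating gives $\Phi'$. The difference of two extensions lies in $\mathfrak a$ and has a closed leading term, which a gauge transformation from $\mathfrak a$ removes. Iterating shows that they are gauge equivalent.

In the homogeneous case we use the subalgebra of homogeneous maps, and over $\K$ we use the maps of positive arity. For the statement on left inverses, extend $\id_L$ to obtain $\sigma$. Then $\sigma_0=(\sigma f)_0=0$, and both $f\sigma$ and $\id_{L'}$ extend $f$.
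\end{proof}

\begin{lemma}\label{lem:pointed}
Let $L$ have curvature $\hbar\lambda$ with $\lambda\notin\hbar L$. Then every morphism out of $L$ is homotopic to a pointed one, and homotopic pointed morphisms are connected by pointed homotopies.
\end{lemma}

\begin{proof}
Choose a $\K[[\hbar]]$-linear form $\ell$ on $L^2$ with $\ell(\lambda)=1$. Given $\Phi$, let $\nu$ be the element of degree zero of the convolution algebra whose only component is $\nu_1=\pm\ell(\cdot)\,\Phi_0/\hbar$. Brackets with $\nu$ have no component of arity zero. The differential of $\nu$ has the component $\pm\nu_1(\hbar\lambda)$ in arity zero. With the correct sign, $e^\nu\cdot\Phi$ is therefore pointed.

This operation fixes pointed morphisms and commutes with evaluation at $s=0$ and $s=1$. We apply it to each homotopy in a chain.
\end{proof}

The last lemma is a version of the result of Kraft and Schnitzer \cite{KS1} that gauge equivalent twists of a morphism are homotopic.

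\begin{lemma}\label{lem:twist}
Let $V\colon L\to L'$ be a morphism of DGLAs over $\K$ that respects descending filtrations, finite in each degree. Let $\gamma\in L^0$ and $\gamma'\in L'^0$ have positive filtration, and put $a_s=e^{s\gamma}\cdot0$. If $V_1^{a_s}(\gamma)=\gamma'$ for all $s$, then $V_*(a_1)=e^{\gamma'}\cdot0$ and
\[
V\simeq e^{-\ad\gamma'}\circ V^{a_1}\circ e^{\ad\gamma}.
\]
\end{lemma}

\begin{proof}
Extend $V$ linearly over $\Omega_1$. Computed in $L\otimes\Omega_1$, the element $e^{s\gamma}\cdot0$ is $\tilde a=a_s-\dd s\,\gamma$. By hypothesis, $V_*(\tilde a)=V_*(a_s)-\dd s\,\gamma'$. A Maurer--Cartan element of $L'\otimes\Omega_1$ is determined by its value at $s=0$ and its $\dd s$-component, since the other component solves an ordinary differential equation. Hence $V_*(\tilde a)=e^{s\gamma'}\cdot0$. So $e^{-s\ad\gamma'}\circ V^{\tilde a}\circ e^{s\ad\gamma}$ defines a pointed morphism $L\to L'\otimes\Omega_1$, and this is the required homotopy.
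\end{proof}

\section{Kontsevich's Morphism on a Product}\label{app:graphs}

Kontsevich's coefficient $U_k$ is a sum over graphs $\Gamma$ with $k$ aerial vertices, $r$ ground vertices and $2k+r-2$ edges, without double edges \cite[Section~6]{Kon}. The weight of $\Gamma$ is the absolutely convergent integral of a form $\omega_\Gamma$, the product of one angle form for each edge. The integral is over the space $C_{k,r}$ of configurations of $k$ points in the upper half plane and $r$ ordered points on the real line, modulo translations and dilations. This space has dimension $2k+r-2$.

The graph complex $\mathsf{GC}_2$ is spanned by connected graphs whose vertices are at least trivalent. Its cocycles of degree zero exponentiate to $L_\infty$-automorphisms $\psi$ of $\Tp$ in every dimension \cite{Wil1}. Every stable formality morphism is homotopic to $U\circ\psi$ for such a $\psi$, by Dolgushev's theorem \cite{Dol2}; see also \cite[Section~2]{Wil2}.

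\begin{proposition}\label{prop:adm}
Kontsevich's morphism $U$ is admissible, and so is every $U\circ\psi$.
\end{proposition}

\begin{proof}
Properties (K1) and (K2) and the statement on the Moyal product are in \cite{Kon}. The values of $U$ vanish on constants, because the form of a graph with an isolated ground vertex is pulled back from a space of smaller dimension.

For the rest of (K3), recall that $U_k$ has degree $1-k$. So the value has degree less than $-1$, and vanishes, unless all other arguments are equal to $\pi$. In that case there are no ground vertices. No edge can end at a constant bivector, so both edges of each $\pi$ end at the function. This would be a double edge.

For (K4), consider a graph with $t$ copies of $\pi$. An edge that starts at a vertex of one factor carries a derivative along that factor, so it cannot end at an aerial vertex of the other factor. Hence $\Gamma$ is the union of a graph $\Gamma'$ containing the $X_i$ and a graph $\Gamma''$ containing the other aerial vertices. The two share only ground vertices. The graph $\Gamma''$ has at most $2t+l$ edges, so $\Gamma'$ has at least $2k+r-2+l$ edges. Since $k\ge1$, the form $\omega_{\Gamma'}$ is pulled back from $C_{k,r}$. It therefore vanishes if $l>0$.

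Let $l=0$. Then $\omega_{\Gamma'}$ has top degree on $C_{k,r}$, and all edges of $\Gamma''$ end on the ground. By Fubini's theorem we may first integrate over the $t$ points carrying $\pi$, each of which runs over the upper half plane. The integral for a point joined to the ground vertices $i<j$ does not depend on their positions, by affine invariance. It is the weight that occurs in $U_1(\pi)$. No further signs arise, since $\pi$ is even in $\Tp[1]$ and contributes a two-form. So each copy of $\pi$ contributes the operator
\[
\Pi=\tfrac12\sum_{i<j}\pi^{ab}\,\partial_a^{(i)}\partial_b^{(j)}
\]
on the second factors of the $r$ arguments. The sum over $t$ gives $\exp(\hbar\Pi)$ followed by multiplication, which is the $r$-fold Moyal product. This proves (K4).

Finally, $\psi_1=\id$, and for $k\ge2$ the coefficient $\psi_k$ is a sum over connected graphs with $k$ vertices of valence at least three. It therefore vanishes in each of the following cases:
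\begin{itemize}
\item One argument is a constant bivector or a linear vector field, since such a vertex has valence at most two.
\item All arguments are functions or vector fields, since they supply at most $k$ edges, while at least $3k/2$ are needed.
\item The arguments come from the two factors of a product and both factors occur, since the graph is connected.
\end{itemize}
With these facts, (K1)--(K4) for $U\circ\psi$ follow from the same properties of $U$.
\end{proof}

\end{document}
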